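# Brace products and Serre differentials: a proof with one cube

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kallel and Sjerve proved that, in a fibration with a section, the Serre differential on a product of spherical classes is the Hurewicz image of James's brace product. We prove their theorem in full generality from the definitions. Remove one face from the map defining the Whitehead product, and fill the resulting open box by homotopy lifting. The boundary of this one cube computes both sides of the formula.

## 1. The theorem and its history

Let $F\xrightarrow{i}E\xrightarrow{\pi}B$ be a Serre fibration with a section $s$. Here $F=\pi^{-1}(*)$, and $E$ and $F$ are based at $s(*)$. The section makes $i_*$ injective on homotopy groups.

For $\alpha\in\pi_p(B)$ and $\beta\in\pi_q(F)$, the Whitehead product $[s_*\alpha,i_*\beta]$ projects to zero in $B$. James's *brace product* [J] is the unique class $\{\alpha,\beta\}\in\pi_{p+q-1}(F)$ with

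$$i_*\{\alpha,\beta\}=[s_*\alpha,i_*\beta].$$

Let $h$ denote the Hurewicz homomorphism to integral homology. We also write $h\alpha\otimes h\beta$ for the image of this element under $H_p(B)\otimes H_q(F)\to H_p(B;H_q(F))$.

**Theorem** (Kallel–Sjerve [KS, Theorem 1.1]). *Suppose that $B$ is simply connected. Let $\alpha\in\pi_p(B)$ and $\beta\in\pi_q(F)$, with $p\ge2$ and $q\ge1$. In the Serre spectral sequence, the differentials $d^r$ with $2\le r<p$ vanish on*

$$h\alpha\otimes h\beta\in H_p(B;H_q(F))\cong E^2_{p,q},$$

*and*

$$d^p(h\alpha\otimes h\beta)=h\{\alpha,\beta\}$$

*in the quotient $E^p_{0,p+q-1}$ of $E^2_{0,p+q-1}\cong H_{p+q-1}(F)$.*

For $p=1$ there is nothing to prove, since $\alpha=0$. The sign of a Whitehead product depends on an orientation convention, which [KS] leaves unspecified. We fix one in §2, and the opposite orientation puts a minus sign in the formula.

### Previous work

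The proof in [KS, §3] has four steps:

1. Pull the fibration back to $S^p$.
2. Identify $d^p$ with the Wang homomorphism, and describe it by a clutching function.
3. Use the classifying map to $B\mathrm{Aut}(F)$ to construct an extension in a mapping space.
4. Apply a lemma of G. W. Whitehead [W], quoted without proof, which recognizes Whitehead products through the pair $(\mathrm{Map}(S^q,E),\Omega^qE)$.

I know of no other proof of the full statement in the literature. There are related results on each side of the formula. Beben and Seeliger [BS, Proposition 2.1], extending work of Brown and Shih, express Serre differentials through the holonomy action $\Omega B\times F\to F$ when the homology of $B$ and $F$ is torsion-free. Basu, Bhowmick and Samanta [BBS] express brace products through a generalized $J$-homomorphism of the clutching map when the base and fibre are suspensions. A proof along any of these lines introduces an action on the fibre and then compares it with each side separately.

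### What is new

The contribution here is the proof. It constructs one singular cube $u$ in $E$ such that

- $u$ represents $h\alpha\otimes h\beta$, and
- $\partial u$ is equal, **as a chain in $F$**, to the Hurewicz cycle of an explicit representative of $\{\alpha,\beta\}$.

None of the four steps above is needed, and neither is the holonomy action or any theorem about Whitehead products. Beyond the constructions needed to state the theorem, we use only the homotopy lifting property, once.

The tools are classical. Cubical chains and the lifting of cubes come from Serre [S], and filling an open box is the usual way to prove exactness of the homotopy sequence of a fibration. The simplification comes from taking the Whitehead map itself as the box. Its opposite faces are equal, so nearly all boundary terms cancel.

## 2. Definitions

This section recalls the objects in the statement.

We may assume that $F$ is path connected. Otherwise, replace $E$ by its base-point path component. The new fibre is path connected because $\pi_1(B)=0$, and the new spectral sequence is a direct summand of the old one.

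**Cubical chains.** Let $I=[0,1]$. Following [S, Chapter II], let $C_*(X)$ be the complex generated by singular cubes $u:I^n\to X$ with all vertices at the base point, modulo degenerate cubes. Its boundary is

$$\partial u=\sum_{j=1}^n(-1)^j\bigl(u|_{z_j=0}-u|_{z_j=1}\bigr).\tag{1}$$

**The Hurewicz map.** A map $a:(I^p,\partial I^p)\to(X,*)$ is a cubical cycle, and its homology class is $h[a]$.

Formula (1) involves only faces, so it also defines a cycle $\partial f$ for a map $f:\partial I^n\to X$ sending vertices to the base point. Base the sphere $\partial I^n$ at $(1,0,\dots,0)$. Orient it so that the face $z_1=0$, with coordinates $z_2,\dots,z_n$, is positive. Its fundamental cycle is then $-\partial(\mathrm{id}_{I^n})$, so

$$h[f]=[-\partial f].\tag{2}$$

**The Whitehead product.** Given $f:(I^p,\partial I^p)\to(X,*)$ and $g:(I^q,\partial I^q)\to(X,*)$, their Whitehead product is the class of the map $\partial(I^p\times I^q)\to X$ that sends $(x,y)$ to $f(x)$ if $y\in\partial I^q$, and to $g(y)$ if $x\in\partial I^p$.

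**The spectral sequence** [S, Chapter II, §§4–6]. Let $A_p\subset C_*(E)$ be spanned by the cubes $u$ for which $\pi u$ depends only on the first $p$ coordinates. In particular, $A_0=C_*(F)$. The Serre spectral sequence is the spectral sequence of this filtered complex. Thus a chain $c\in A_p$ with $\partial c\in A_{p-r}$ represents a class that survives to $E^r$, and $d^r[c]=[\partial c]$.

Serre's identifications $E^1_{p,q}\cong C_p(B)\otimes H_q(F)$ and $E^2_{p,q}\cong H_p(B;H_q(F))$ are induced by the map that sends a cube $u:I^p\times I^q\to E$ in $A_p$ to

$$\pi u(-,0)\otimes u(0,-)\ \in\ C_p(B)\otimes C_q(F).\tag{3}$$

## 3. Proof of the theorem

Represent $\alpha$ by $a:(I^p,\partial I^p)\to(B,*)$ and $\beta$ by $b:(I^q,\partial I^q)\to(F,s(*))$. Put $n=p+q$, and write points of $I^n=I^p\times I^q$ as $z=(x,y)$. The product $[s_*\alpha,i_*\beta]$ is represented by

$$w:\partial I^n\to E,\qquad 
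w(x,y)=\begin{cases}s(a(x)),&y\in\partial I^q,\\ b(y),&x\in\partial I^p.\end{cases}$$

Note that $\pi w(x,y)=a(x)$, and that **opposite faces of $w$ are equal**.

**Fill the box.** Let $L$ be the face $z_1=1$, and let $J$ be the union of all the other closed faces. The pair $(I^n,J)$ is homeomorphic to $(I^n,\{0\}\times I^{n-1})$. The homotopy lifting property therefore gives a cube

$$u:I^n\to E,\qquad u|_J=w|_J,\qquad \pi u(x,y)=a(x).$$

All vertices of $I^n$ lie in $J$, so $u$ sends them to the base point. The faces $g_0=u|_{z_1=0}$ and $g_1=u|_{z_1=1}$ are cubes in $F$, since $a(\partial I^p)=*$. The remaining faces of $u$ are faces of $w$, and they cancel in pairs. Hence

$$\partial u=g_1-g_0\in C_{n-1}(F).$$

**The cube computes the differential.** We have $u\in A_p$ and $\partial u\in A_0$. Since $\pi u(x,0)=a(x)$ and $u(0,y)=w(0,y)=b(y)$, the map (3) sends $u$ to $a\otimes b$. So $u$ represents $h\alpha\otimes h\beta$, this class survives to $E^p$, and

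$$d^p(h\alpha\otimes h\beta)=[g_1-g_0]\in E^p_{0,n-1}.\tag{4}$$

**The cube computes the brace product.** Push $J$ through the cube onto $L$. Explicitly, for $t\in I$ define $w_t:\partial I^n\to E$ by

$$w_t(z)=\begin{cases}u(\max(t,z_1),z_2,\dots,z_n),&z\in J,\\ w(z),&z\in L.\end{cases}$$

The two formulas agree on $J\cap L$, where $z_1=1$ and $u=w$. This homotopy starts at $w_0=w$ and is stationary on $L$, which contains the base point. The faces of $w_1$ are as follows:

- The face $z_1=0$ is $g_1$.
- The face $z_1=1$ is $w|_{z_1=1}=w|_{z_1=0}=g_0$.
- On every other face, $w_1(z)=w(1,z_2,\dots,z_n)$. These faces lie in $F$, and opposite ones are equal.

Thus $w_1$ takes values in $F$ and is based homotopic to $w$ in $E$. By definition, it represents $\{\alpha,\beta\}$. The list of faces also gives $-\partial w_1=g_1-g_0$, so by (2),

$$h\{\alpha,\beta\}=[g_1-g_0]\in H_{n-1}(F).\tag{5}$$

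Equations (4) and (5) prove the theorem. $\blacksquare$

## 4. Two remarks

**Independence of the section.** The theorem recovers the observation in [KS, Remark 3.6] that $h\{\alpha,\beta\}\in H_{p+q-1}(F)$ is the same for all based sections. Pull the fibration back along $\alpha:S^p\to B$. By naturality, the brace product of the identity class of $S^p$ with $\beta$ is $\{\alpha,\beta\}$. Over $S^p$ we have $E^p_{0,*}=H_*(F)$, and the left side of the formula does not involve the section.

**Fibrations without a section.** The proof used $s$ only to provide the lift $s\circ a$ and to make $i_*$ injective. Consider any Serre fibration over a simply connected base, with classes $\tilde\alpha\in\pi_p(E)$ and $\beta\in\pi_q(F)$, where $p\ge2$ and $q\ge1$. In §3, replace $s\circ a$ by a representative $\tilde a$ of $\tilde\alpha$, and put $a=\pi\tilde a$. The same argument produces $\gamma=[w_1]\in\pi_{p+q-1}(F)$ with

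$$i_*\gamma=[\tilde\alpha,i_*\beta]
\qquad\text{and}\qquad 
d^p\bigl(h(\pi_*\tilde\alpha)\otimes h\beta\bigr)=h\gamma\ \text{ in }E^p_{0,p+q-1}.$$

In particular, the theorem also holds when $s$ is only a based homotopy section.
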